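\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ls}{\lesssim}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}
\title[Weighted embeddings and CKN inequalities of any order]{Embeddings of weighted Sobolev spaces of arbitrary order and the full range of the Caffarelli-Kohn-Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all real orders $0\le\sigma<s$ and all exponents $1\le p\le\infty$ and $0<q,r\le\infty$, we determine the power weights on $\R^N\setminus\{0\}$ for which an $L^q$ norm of a function and an $L^p$ seminorm of order $s$ control an $L^r$ seminorm of order $\sigma$. No local integrability of the weights and no approximability by test functions is assumed. We also find every exponent $\theta$ for which the corresponding multiplicative inequality is true. Both questions are answered on the whole weighted space, on its smooth functions, on its functions with bounded support and on $C_0^\infty(\R^N\setminus\{0\})$.

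The case $s=1$, $\sigma=0$, $1\le p,q,r<\infty$ of the embedding theorem is due to Rabier. In general, his critical weight is replaced by one critical weight for each integer in $[\sigma,s)$.
\end{abstract}
\maketitle

\section{Introduction}

Write $\R^N_*:=\R^N\setminus\{0\}$. Let $t\ge0$, $0<\rho\le\infty$ and $\lambda\in\R$, and let $j:=\lfloor t\rfloor$. For $u\in W^{j,1}_{loc}(\R^N_*)$, set
\[
[u]_{t,\rho,\lambda}:=\big\|\,|x|^{\lambda+t-\frac N\rho}\nabla^ju\big\|_\rho\qquad\text{if }t=j
\]
and, if $\varepsilon:=t-j>0$,
\begin{equation}\label{frac}
[u]_{t,\rho,\lambda}:=\left\||x|^{\lambda+t-\frac N\rho}\,\frac{\nabla^ju(x)-\nabla^ju(y)}{|x-y|^{\varepsilon+\frac N\rho}}\right\|_{L^\rho(\{(x,y):\,|x-y|<|x|/2\})}.
\end{equation}
Subsection \ref{nonlocal} compares (\ref{frac}) with the usual weighted Gagliardo seminorms. The weight is normalized so that
\begin{equation}\label{scale}
[u(\mu\,\cdot)]_{t,\rho,\lambda}=\mu^{-\lambda}[u]_{t,\rho,\lambda},\qquad\mu>0.
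\end{equation}

In the whole paper, $N\ge1$ and
\[
0\le\sigma<s,\qquad1\le p\le\infty,\qquad0<q,r\le\infty,\qquad\alpha,\beta,\gamma\in\R .
\]
We abbreviate
\[
A(u):=[u]_{0,q,\alpha},\qquad B(u):=[u]_{s,p,\beta},\qquad T(u):=[u]_{\sigma,r,\gamma}.
\]
When the exponents are finite, these quantities carry the weights $|x|^a$, $|x|^b$ and $|x|^c$, where $\alpha=\frac{a+N}q$, $\beta=\frac{b+N}p-s$ and $\gamma=\frac{c+N}r-\sigma$. Consider the space
\[
W:=\{u\in W^{\lfloor s\rfloor,1}_{loc}(\R^N_*):A(u)+B(u)<\infty\}
\]
and its subspace $W_c$ of functions with bounded support. Our purpose is to decide when the embedding inequality
\begin{equation}\label{emb}
T(u)\le C\,(A(u)+B(u))
\end{equation}
holds and, given $\theta\in[0,1]$, when the multiplicative inequality
\begin{equation}\label{mult}
T(u)\le C\,B(u)^\theta A(u)^{1-\theta}
\end{equation}
holds. Rabier \cite[Theorem 1.1]{R} characterized (\ref{emb}) on $W$ for $s=1$, $\sigma=0$ and $1\le p,q,r<\infty$ (with $0<q,r<\infty$ if $N=1$).

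The answer involves the following objects. Set
\begin{gather*}
d(\theta):=N\left(\frac\theta p+\frac{1-\theta}q-\frac1r\right),\\
\Theta:=\big\{\theta\in[0,1]:\theta s-\sigma\ge\max\{0,d(\theta)\}\big\},\\
\Sigma:=\{-m:m\in\Z,\ \sigma\le m<s\}.
\end{gather*}
If $\alpha\ne\beta$, let $\theta_\gamma:=\frac{\gamma-\alpha}{\beta-\alpha}$. If $\gamma\ne\alpha$, let $I$ be the interval with endpoints $\alpha$ and $\gamma$, where \emph{$\alpha$ is included if and only if $q=\infty$ and $\gamma$ is included if and only if $r<\infty$}. Lastly, we call the parameters \emph{exceptional} in the following two cases, which involve neither $q$ nor the weights:

(E1) $1<p<\infty$, $r=\infty$ and $\sigma=s-\frac Np$ is an integer.

(E2) $p=1$, $1<r<\infty$ and $s=\sigma+1-\frac1r$ is an integer.

\begin{theorem}\label{main}
The inequality (\ref{emb}) holds on $W$ if and only if either $\sigma=0$, $r=q$ and $\gamma=\alpha$ (the trivial case), or the parameters are not exceptional and one of the following conditions is satisfied:

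(i) $\gamma$ is strictly between $\alpha$ and $\beta$, $I\cap\Sigma=\emptyset$ and $\theta_\gamma\in\Theta$, with $d(\theta_\gamma)=0$ if $\theta_\gamma=\frac\sigma s$.

(ii) $\gamma=\beta\ne\alpha$, $I\cap\Sigma=\emptyset$ and $0\le\frac Np-\frac Nr\le s-\sigma$, with $(p,r)=(1,\infty)$ if $\beta\in\Sigma$.

(iii) $\gamma=\beta=\alpha$ and $0\le d(\theta)\le\theta s-\sigma$ for some $\theta\in[0,1]$, with $r\ge q$ if $\alpha\in\Sigma$.

The same conditions characterize (\ref{emb}) on $W\cap C^\infty(\R^N)$. On $W_c$ and on $W\cap C_0^\infty(\R^N)$, the requirement $I\cap\Sigma=\emptyset$ must be deleted when $\gamma>\alpha$. On $C_0^\infty(\R^N_*)$, it must be deleted in all cases.
\end{theorem}

\begin{theorem}\label{ckn}
If $\theta=0$, (\ref{mult}) holds on $C_0^\infty(\R^N_*)$, or on $W$, only in the trivial case. Let $0<\theta\le1$. Then (\ref{mult}) holds on $C_0^\infty(\R^N_*)$ if and only if the parameters are not exceptional and

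(a) $\gamma=\theta\beta+(1-\theta)\alpha$ and $\theta\in\Theta$,

(b) $d(\theta)\ge0$ if $\gamma=\beta$ or if $\theta=\frac\sigma s$,

(c) $d(\theta)\ge N\theta$ if $\gamma=\beta\in\Sigma$.

\noindent It holds on $W_c$, or equivalently on $W\cap C_0^\infty(\R^N)$, if and only if, in addition,

(d) $I\cap\Sigma=\emptyset$ if $\gamma<\alpha$.

\noindent It holds on $W$, or equivalently on $W\cap C^\infty(\R^N)$, if and only if, in addition to all of the above,

(e) $I\cap\Sigma=\emptyset$ if $\gamma>\alpha$, and $q<\infty$ if $\gamma=\alpha\in\Sigma$.
\end{theorem}

The set $\Sigma$ records the degrees of the polynomials which $B$ annihilates and $T$ does not. As $\gamma$ travels from $\alpha$ towards $\beta$, the embedding of $W$ is lost at the first point of $\Sigma$ that it crosses. For $s=1$ and $\sigma=0$, the only such point is $0$, which is the value $c=-N$ in \cite{R}. For higher orders there are further obstructions, and some of them are not radial (Subsection \ref{second}).

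Even at first order, Theorem \ref{main} adds to \cite{R}. It allows $q<1$ and $r<1$ in every dimension, as well as infinite exponents. It also shows that the conditions remain necessary for the weighted space of distributions on the unpunctured $\R^N$, since that space lies between $W\cap C^\infty(\R^N)$ and $W$. This question was left aside in \cite[Section 1]{R}.

Inequalities of the form (\ref{mult}) originate with Caffarelli, Kohn and Nirenberg \cite{CKN} (CKN below), who treated $s=1$, $\sigma=0$ on $C_0^\infty(\R^N)$ with locally integrable weights. In that setting, Li and Yan \cite{LY} allowed $q>0$ and anisotropic weights. Lin \cite{Lin} extended \cite{CKN} to derivatives of integer order and to H\"older norms, again for test functions and locally integrable weights, and with $s-\sigma-\frac Np$ not a nonnegative integer. Conditions (a) and (b) are the analogs of the conditions in \cite{CKN} and \cite{Lin}. At first order, the case $q=\infty$ was studied by Rabier \cite{R2}, H\"older norms by Dong \cite{Do} and logarithmic substitutes at the critical weight by Sano, Shaimerdenov and Sugimura \cite{SSS}.

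For $0<s<1$ and $\sigma=0$, sufficient conditions were obtained by Nguyen and Squassina \cite{NS} for functions vanishing near $0$ or near infinity. Mallick and Nguyen \cite{MN} refined them with a localized seminorm similar to (\ref{frac}). Duarte and Silva \cite{DS} gave sufficient conditions for Riesz and Bessel derivatives of any order, with Muckenhoupt weights and exponents in $(1,\infty)$. The unweighted problem with exponents in $[1,\infty]$ was solved by Brezis and Mironescu \cite{BM1}, \cite{BM2}, and the failures behind (E1) and (E2) are among those they list. We know of no earlier characterization on $W$ when $(s,\sigma)\ne(1,0)$. Best constants are not discussed here, nor is the case $p<1$.

Necessity is proved in the next section. For sufficiency, the symmetrization, Kelvin transform and powers $|u|^\xi$ used in \cite{R} are not adapted to higher orders. Instead, we subtract a best polynomial approximation from $u$ on each dyadic annulus (Section \ref{decomp}). The coefficients of these polynomials obey discrete first order inequalities (Section \ref{seq}), and the remainders obey an unweighted Gagliardo-Nirenberg inequality (Section \ref{local}). The use of dyadic annuli goes back to \cite{CKN}, and the comparison of mean values on consecutive annuli is the method of \cite{NS}. The proofs are completed in Section \ref{proofs}, and Section \ref{examples} contains examples.

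\subsection{Notation}
We write $X\ls Y$ if $X\le CY$ with $C$ depending only on the parameters and on auxiliary objects fixed once and for all. The space of polynomials of degree $<s$ is $\mathcal P$. The set of dyadic cubes of side $2^{-l}$ is $\mathcal D_l$, the side of $Q$ is $\ell_Q$, and $kQ$ is the concentric cube of side $k\ell_Q$. Set
\[
\Omega:=\{1<|x|<2\},\qquad\Omega':=\{\tfrac14<|x|<8\},\qquad u_n(x):=u(2^nx).
\]
The symbol $|u|_{t,\rho}$ stands for the usual unweighted seminorm on $\R^N$, with all pairs $(x,y)$ allowed if $t\notin\Z$. The symbol $|u|_{t,\rho;G}$ stands for $[u]_{t,\rho,\lambda}$ with the weight removed and $x$ confined to $G$. Thus $|u|_{t,\rho;\Omega}$ depends only on the values of $u$ in $\{\frac12<|x|<3\}$. A change of variables gives
\begin{equation}\label{dyadic}
[u]_{t,\rho,\lambda}\approx\big\|\big(2^{n\lambda}|u_n|_{t,\rho;G}\big)_{n\in\Z}\big\|_{\ell^\rho}\qquad\text{for }G=\Omega\text{ or }G=\Omega'.
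\end{equation}
If $x^\nu$ is a monomial, then $|x^\nu|_{t,\rho;G}=0$ if and only if $|\nu|<t$.

\section{Necessary conditions for continuous embedding}\label{nec}

We begin with a standard estimate for sums of smooth pieces. It is used here for test functions and again in Section \ref{local}.

\begin{lemma}\label{atoms}
Let $t\ge0$, $j:=\lfloor t\rfloor$, $0<\rho\le\infty$ and $\bar\rho:=\min\{\rho,1\}$. For $l\ge0$, let $f_l\in C^\infty(\R^N)$ satisfy $|\nabla^if_l|\le2^{li}E_l$ for $0\le i\le j+1$, where $E_l$ is constant on each cube of $\mathcal D_l$. If $\nabla^jf=\sum_l\nabla^jf_l$ a.e., then
\begin{equation}\label{at1}
|f|_{t,\rho}\ls\Big\|\Big(\sum_l(2^{lt}E_l)^{\bar\rho}\Big)^{1/\bar\rho}\Big\|_\rho\le\Big(\sum_l\big(2^{lt}\|E_l\|_\rho\big)^{\bar\rho}\Big)^{1/\bar\rho}.
\end{equation}
If $t\notin\Z$, then also
\begin{equation}\label{at2}
|f|_{t,\rho}\ls\big\|\big(2^{lt}\|E_l\|_\rho\big)_l\big\|_{\ell^\rho}.
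\end{equation}
\end{lemma}

\begin{proof}
The second inequality in (\ref{at1}) is Minkowski's. The first is clear if $t\in\Z$, and otherwise it follows from (\ref{at2}) and $\ell^{\bar\rho}\subset\ell^\rho$. So let $\varepsilon:=t-j>0$. By the mean value theorem,
\[
\|\nabla^jf_l(\cdot+h)-\nabla^jf_l\|_\rho\ls2^{lj}\min\{1,2^l|h|\}\|E_l\|_\rho .
\]
Hence $\omega_i:=\sup_{|h|\le2^{-i}}\|\nabla^jf(\cdot+h)-\nabla^jf\|_\rho$, $i\in\Z$, satisfies
\[
(2^{i\varepsilon}\omega_i)^{\bar\rho}\ls\sum_l\min\{2^{(i-l)\varepsilon},2^{(l-i)(1-\varepsilon)}\}^{\bar\rho}\,\big(2^{lt}\|E_l\|_\rho\big)^{\bar\rho}.
\]
Since $|f|_{t,\rho}\ls\|(2^{i\varepsilon}\omega_i)\|_{\ell^\rho}$, Young's inequality in $\ell^{\rho/\bar\rho}$ gives (\ref{at2}).
\end{proof}

Fix a cube $Q_0\in\mathcal D_{l_0}$ of diameter less than $\frac12$ with $\overline{Q_0}\subset\Omega$, and call $x_0$ its center. If $v$ is supported in $\Omega$, then $|v|_{t,\rho;\Omega}\ls[v]_{t,\rho,\lambda}\ls|v|_{t,\rho}$. We shall need three constructions.

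\emph{Bumps.} Fix a nonzero function in $C_0^\infty((0,1)^N)$. Transplant it by translation and dilation to some dyadic subcubes of $Q_0$, of common side $\delta$ and total volume $V$, and let $v$ be the sum of these copies. Then
\begin{equation}\label{bump}
A(v)\ls V^{1/q},\qquad B(v)\ls\delta^{-s}V^{1/p},\qquad T(v)\gtrsim\delta^{-\sigma}V^{1/r}.
\end{equation}
The upper bounds come from Lemma \ref{atoms}. For the lower bound when $\sigma\notin\Z$, keep only the pairs $(x,y)$ lying in the same subcube.

\emph{Superposition.} Let $v_1,\dots,v_L\in C_0^\infty(\Omega)$, let the integers $n_1,\dots,n_L$ differ pairwise by at least $4$, and let $\mu\in\R$. No pair $(x,y)$ in (\ref{frac}) meets the supports of two terms of $u:=\sum_i2^{-n_i\mu}v_i(2^{-n_i}\cdot)$. By (\ref{scale}),
\begin{equation}\label{super}
[u]_{t,\rho,\lambda}=\big\|\big(2^{n_i(\lambda-\mu)}[v_i]_{t,\rho,\lambda}\big)_i\big\|_{\ell^\rho}.
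\end{equation}

\emph{Slowly varying monomials.} Let $-m\in\Sigma$ and fix $h\in C_0^\infty(\R)$ with $h=1$ on $[0,1]$. For large $L$, set $u(x):=x_1^mh(L^{-1}\log_2|x|)$. On $\{\frac12<|x|<3\}$, the function $2^{-nm}u_n$ vanishes for all but $O(L)$ values of $n$, equals $x_1^m$ if $2\le n\le L-2$, and always differs from $h(n/L)x_1^m$ by $O(1/L)$ in the $C^{\lfloor s\rfloor+1}$ norm. Since $\sigma\le m<s$, (\ref{dyadic}) gives
\begin{equation}\label{slow}
[u]_{0,q,-m}\ls L^{1/q},\qquad[u]_{s,p,-m}\ls L^{\frac1p-1},\qquad[u]_{\sigma,r,-m}\gtrsim L^{1/r}.
\end{equation}

\begin{lemma}\label{exc}
If the parameters are exceptional, (\ref{mult}) fails on $C_0^\infty(\Omega)$ for every $\theta\in(0,1]$. So does (\ref{emb}), unless $\sigma=0$ and $q=r=\infty$.
\end{lemma}

\begin{proof}
In case (E1), let $\psi\in C_0^\infty((-1,1)^N)$ equal $x_1^\sigma$ near $0$ and set
\[
v(x):=\sum_{l=l_0+1}^{l_0+L}2^{-l\sigma}\psi(2^l(x-x_0)).
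\]
Then $\partial_1^\sigma v(x_0)=\sigma!\,L$, so $T(v)\gtrsim L$. Lemma \ref{atoms} applies with $E_l$ equal to $C2^{-l\sigma}$ times the indicator of $x_0+[-2^{-l},2^{-l})^N$. As $s-\sigma=\frac Np$, it yields $B(v)\ls L^{1/p}$: use (\ref{at2}) if $s\notin\Z$ and the first inequality in (\ref{at1}) if $s\in\Z$. Also, $A(v)\ls L$ always, and $A(v)\ls1$ if $\sigma>0$ or $q<\infty$. Since $p>1$, both claims follow by letting $L\to\infty$.

In case (E2), let $\chi\in C_0^\infty(\operatorname{int}Q_0)$ equal $1$ near $x_0$ and set $v(x):=\chi(x)(x_1-x_{0,1})_+^{s-1}$, where $(\cdot)_+^0$ is the Heaviside function. Then $v$ is bounded and $\nabla^sv$ is a finite measure, so $A$ and $B$ are bounded on the mollifications of $v$. Near $x_0$, the function $\partial_1^{s-1}v$ is a nonzero multiple of the indicator of a half-space. The integral of $|x-y|^{-N-1}$ over pairs near $x_0$ on opposite sides of its boundary diverges, so $T(v)=\infty$. By Fatou's lemma, $T$ is unbounded on the mollifications.
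\end{proof}

\begin{theorem}\label{nec1}
The conditions of Theorem \ref{ckn} are necessary.
\end{theorem}

\begin{proof}
Suppose that (\ref{mult}) holds on $C_0^\infty(\R^N_*)$ for some $\theta\in[0,1]$.

(a) The formula for $\gamma$ follows from (\ref{scale}). In (\ref{bump}), let $\delta\to0$, first with $V=\delta^N$ and then with $V=|Q_0|$. This gives $\theta s-\sigma\ge d(\theta)$ and $\theta s-\sigma\ge0$.

(b) If $\gamma=\beta$, then $\theta=1$ or $\alpha=\beta$. Use (\ref{super}) with $\mu=\beta$ and all the $v_i$ equal to one nonzero function. Then $L^{1/r}\ls L^{\frac\theta p+\frac{1-\theta}q}$, that is, $d(\theta)\ge0$.

It remains to consider $\theta=\frac\sigma s$ with $\alpha\ne\beta$. Take $\mu=\alpha$ and $n_i:=4i\operatorname{sgn}(\alpha-\beta)$. Let $v_i$ be as in (\ref{bump}) with $V=|Q_0|$ and $\delta^{-s}\approx2^{n_i(\alpha-\beta)}$. Then $\delta^{-\sigma}\approx2^{n_i\theta(\alpha-\beta)}=2^{n_i(\alpha-\gamma)}$. By (\ref{super}), $A(u)\ls L^{1/q}$, $B(u)\ls L^{1/p}$ and $T(u)\gtrsim L^{1/r}$, so again $d(\theta)\ge0$.

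If $\theta=0$, then (a) and (b) force $\gamma=\alpha$, $\sigma=0$ and $d(0)=0$, which is the trivial case. From now on $\theta>0$, and the parameters are not exceptional by Lemma \ref{exc}.

(c) If $\gamma=\beta=-m\in\Sigma$, then $\theta=1$ or $\alpha=-m$. By (\ref{slow}), $\frac1r\le\theta(\frac1p-1)+\frac{1-\theta}q$, which is $d(\theta)\ge N\theta$.

(d) Let $\zeta\in C_0^\infty(\R^N)$ equal $1$ near $0$, let $-m\in\Sigma$ and set $u:=x_1^m\zeta$. By (\ref{dyadic}), $B(u)<\infty$. Moreover, $A(u)<\infty$ if and only if $(2^{n(\alpha+m)})_{n\le0}\in\ell^q$, and $T(u)<\infty$ if and only if $(2^{n(\gamma+m)})_{n\le0}\in\ell^r$. If $\gamma<\alpha$ and $-m\in I$, the first property holds and the second fails. Thus (\ref{mult}) fails on $W\cap C_0^\infty(\R^N)$.

(e) If $\gamma>\alpha$ and $-m\in I\cap\Sigma$, argue in the same way with $x_1^m(1-\zeta)$ and $n\ge0$. If $\gamma=\alpha=-m\in\Sigma$ and $q=\infty$, then $u:=x_1^m$ belongs to $W\cap C^\infty(\R^N)$ and $B(u)=0<T(u)$.
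\end{proof}

\begin{theorem}\label{nec2}
The conditions of Theorem \ref{main} are necessary.
\end{theorem}

\begin{proof}
Each of the spaces in the theorem is invariant under dilations and contains $C_0^\infty(\R^N_*)$. By (\ref{scale}), the inequality (\ref{emb}) implies
\[
T(u)\le C\big(\mu^{\gamma-\alpha}A(u)+\mu^{\gamma-\beta}B(u)\big)\qquad\text{for all }\mu>0 .
\]
Hence $\gamma$ lies in the closed interval with endpoints $\alpha$ and $\beta$. If $\alpha\ne\beta$, the infimum over $\mu$ gives (\ref{mult}) with $\theta=\theta_\gamma$ on the same space, as in \cite[Section 2]{R}. Theorem \ref{nec1} then yields the trivial case, (i) or (ii), according as $\theta_\gamma=0$, $0<\theta_\gamma<1$ or $\theta_\gamma=1$.

Let now $\alpha=\beta=\gamma$ and exclude the trivial case. By Lemma \ref{exc}, the parameters are not exceptional. Superpose $L$ copies of a single bump of side $\delta$, with $\mu=\alpha$. By (\ref{bump}) and (\ref{super}),
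\[
\delta^{-\sigma}V^{1/r}\ls V^{1/q}+\delta^{-s}V^{1/p},\qquad V:=L\delta^N.
\]
Given $X,Y\ge0$, take $\delta\approx2^{-kX}$ and $L\approx2^{kNY}$ and let $k\to\infty$. The result is
\[
\max_{\theta\in\{0,1\}}\big[(\theta s-\sigma-d(\theta))X+d(\theta)Y\big]\ge0 .
\]
It follows that the segment $\{(\theta s-\sigma-d(\theta),d(\theta)):0\le\theta\le1\}$ meets the quadrant $[0,\infty)^2$. Otherwise, strict separation would provide $X,Y\ge0$ making the bracket negative on the whole segment. This is the first requirement in (iii). If $\alpha\in\Sigma$, (\ref{slow}) gives $L^{1/r}\ls L^{1/q}+L^{\frac1p-1}\le2L^{1/q}$, whence $r\ge q$.
\end{proof}

\section{Inequalities for sequences}\label{seq}

In this section, $0<\theta\le1$ and $\gamma=\theta\beta+(1-\theta)\alpha$, and sequences are indexed by $\Z$. We use repeatedly the following fact: if $\eta\ne0$, $\epsilon>0$ and $K>0$, the sequence
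\begin{equation}\label{geom}
\min\{(2^{n\eta}K)^\epsilon,(2^{n\eta}K)^{-\epsilon}\}
\end{equation}
is bounded in every $\ell^\rho$, $\rho>0$, uniformly in $K$.

\begin{lemma}\label{sum}
Let $a_n,b_n,y_n\ge0$ and suppose that $\mathsf a:=\|(2^{n\alpha}a_n)\|_{\ell^q}$ and $\mathsf b:=\|(2^{n\beta}b_n)\|_{\ell^p}$ are finite. Then $\|(2^{n\gamma}y_n)\|_{\ell^r}\ls\mathsf b^\theta\mathsf a^{1-\theta}$ in the following two cases:

(i) $d(\theta)\ge0$ and $y_n\le b_n^\theta a_n^{1-\theta}$.

(ii) $\alpha\ne\beta$ and $y_n\le b_n^ta_n^{1-t}$ for two values $t=\theta\pm\epsilon\in(0,1)$, where $\epsilon>0$ is fixed.
\end{lemma}

\begin{proof}
(i) Use H\"older's inequality and $\ell^\rho\subset\ell^r$, where $\frac1\rho=\frac\theta p+\frac{1-\theta}q\ge\frac1r$.

(ii) We may assume $\mathsf{ab}>0$. From $a_n\le2^{-n\alpha}\mathsf a$ and $b_n\le2^{-n\beta}\mathsf b$, we get $2^{n\gamma}y_n\le\mathsf b^\theta\mathsf a^{1-\theta}(2^{n(\alpha-\beta)}\mathsf b/\mathsf a)^{\pm\epsilon}$ for both signs. Now use (\ref{geom}).
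\end{proof}

\begin{lemma}\label{disc}
Let $(z_n)$ be a scalar sequence for which
\[
\mathsf a:=\|(2^{n\alpha}z_n)\|_{\ell^q}\quad\text{and}\quad\mathsf b:=\|(2^{n\beta}(z_{n+1}-z_n))\|_{\ell^p}
\]
are finite. Then $\|(2^{n\gamma}z_n)\|_{\ell^r}\ls\mathsf b^\theta\mathsf a^{1-\theta}$ in each of the following cases:

(i) $\beta\ne0$, $z_n\to0$ as $n\to(\operatorname{sgn}\beta)\infty$, and either $d(\theta)\ge0$ or $\gamma\ne\beta$.

(ii) $\theta<1$, $\alpha\ne0$, $\alpha\beta\le0$, and either $\alpha\gamma>0$ or $(\gamma,r)=(0,\infty)$.

(iii) $\beta=\gamma=0$, $d(\theta)\ge N\theta$, and $z_n\to0$ as $n\to+\infty$ or as $n\to-\infty$.
\end{lemma}

\begin{proof}
The reflection $n\mapsto-n$ changes the signs of $\alpha,\beta$ and $\gamma$.

(i) We may assume $\beta>0$. Then $2^{n\beta}|z_n|\le\sum_{l\ge n}2^{(n-l)\beta}2^{l\beta}|z_{l+1}-z_l|$, so that $\|(2^{n\beta}z_n)\|_{\ell^p}\ls\mathsf b$ by Young's inequality. Apply Lemma \ref{sum} with $a_n=b_n=y_n=|z_n|$, noting that $\gamma\ne\beta$ means $\alpha\ne\beta$ and $\theta<1$.

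(ii) We may assume $\alpha>0\ge\beta$, so that $0\le\gamma<\alpha$. If $\mathsf{ab}=0$, then $z=0$. Otherwise, we may assume $\mathsf a\approx\mathsf b\approx1$, because $\alpha\ne\beta$ and the desired inequality is invariant under shifts of the index and multiplication by constants. Then $|z_n|\ls2^{-n\alpha}$ for $n\ge0$, and
\[
|z_n|\ls1+\sum_{n\le l<0}2^{-l\beta}\qquad\text{for }n<0.
\]
The last expression is at most $1+|n|$, which suffices if $\gamma>0$. If $\gamma=0$, then $\beta<0$ and $r=\infty$, and the expression is bounded.

(iii) Note that $\alpha=0$ if $\theta<1$. If $\theta=1$ or $q=\infty$, the condition $d(\theta)\ge N\theta$ forces $(p,r)=(1,\infty)$. Then $\|z\|_{\ell^\infty}\le\mathsf b$, and also $\|z\|_{\ell^\infty}=\mathsf a$ if $\theta<1$, which proves the claim.

Let $\theta<1$ and $q<\infty$, and set $\xi:=1+q(1-\frac1p)$. Summing the increments of $|z_n|^\xi$ and using H\"older's inequality, we find
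\[
\|z\|_{\ell^\infty}^\xi\le\xi\sum_n(|z_n|+|z_{n+1}|)^{\xi-1}|z_{n+1}-z_n|\ls\mathsf a^{\xi-1}\mathsf b .
\]
The condition $d(\theta)\ge N\theta$ reads $1-\frac qr\ge\theta\xi$. Since $\|z\|_{\ell^\infty}\le\mathsf a$,
\[
\|z\|_{\ell^r}\le\|z\|_{\ell^\infty}^{1-\frac qr}\mathsf a^{\frac qr}\le\|z\|_{\ell^\infty}^{\theta\xi}\mathsf a^{1-\theta\xi}\ls\mathsf b^\theta\mathsf a^{1-\theta}.\qedhere
\]
\end{proof}

\section{The local Gagliardo-Nirenberg lemma}\label{local}

We quote two unweighted results on $\R^N$, both for $1\le p,q,r\le\infty$.

(S) \cite[Theorem B]{BM2} If $p<r$ and $\sigma-\frac Nr=s-\frac Np$, then $W^{s,p}\hookrightarrow W^{\sigma,r}$, except in case (E1) and in case (E2) with $N=1$.

(GN) \cite[Theorem 1]{BM1} If $0<\theta<1$, $\sigma=\theta s$ and $d(\theta)=0$, then $\|v\|_{W^{\sigma,r}}\ls\|v\|_{W^{s,p}}^\theta\|v\|_q^{1-\theta}$, except when $s=p=1$ and $q=\infty$.

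The exception in (GN) falls under (E2). Since we allow $q<1$ and $r<1$, more is needed. Following DeVore and Popov \cite{DP}, we use best approximation in $L^\kappa$ for a small exponent, namely
\[
\kappa:=\tfrac12\min\{q,1\}.
\]
If $G$ is a bounded open set or a cube and $v\in L^\kappa(G)$, let $P_Gv\in\mathcal P$ be any minimizer of $\|v-R\|_{L^\kappa(G)}$ over $R\in\mathcal P$. By subadditivity of $\|\cdot\|_\kappa^\kappa$,
\begin{equation}\label{best}
\|P_Gv-R\|_{L^\kappa(G)}\le2^{1/\kappa}\|v-R\|_{L^\kappa(G)}\qquad\text{for all }R\in\mathcal P .
\end{equation}
Recall also that all quasi-norms on $\mathcal P$ are equivalent.

\begin{lemma}\label{gn}
Suppose that the parameters are not exceptional and that $0<\theta\in\Theta$, with $d(\theta)=0$ if $\theta=\frac\sigma s$. Then
\begin{equation}\label{gni}
|v|_{\sigma,r}\ls\|v\|_{W^{s,p}}^\theta\|v\|_q^{1-\theta}
\end{equation}
for every $v\in W^{s,p}(\R^N)\cap L^q(\R^N)$ supported in $\{|x|\le8\}$.
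\end{lemma}

\begin{proof}
We may assume $v\ne0$. Set $\mathsf a:=\|v\|_q$, $\mathsf b:=\|v\|_{W^{s,p}}$ and $k:=\lfloor s\rfloor$. Let $g:=|v|+|\nabla^sv|$ if $s\in\Z$, and otherwise
\[
g(x):=|v(x)|+\left\|\frac{\nabla^kv(x)-\nabla^kv(y)}{|x-y|^{s-k+\frac Np}}\right\|_{L^p(dy)} .
\]
Then $\|g\|_p\ls\mathsf b$. For $Q\in\mathcal D_l$, put $Q^*:=9Q$ and
\[
e_Q:=\big(\avg_{Q^*}|v|^\kappa\big)^{1/\kappa}\ \text{ if }l=0,\qquad e_Q:=\big(\avg_{Q^*}|v-P_{Q^*}v|^\kappa\big)^{1/\kappa}\ \text{ if }l\ge1 .
\]
We claim that
\begin{equation}\label{eq}
e_Q\le\big(\avg_{Q^*}|v|^\kappa\big)^{1/\kappa},\qquad e_Q\ls\ell_Q^s\avg_{Q^*}g .
\end{equation}
The first bound is clear, and so is the second if $l=0$. If $l\ge1$ and $s\in\Z$, the second is Poincar\'e's inequality. If $s\notin\Z$, Poincar\'e's inequality bounds $e_Q$ by $C\ell_Q^k$ times the average of $|\nabla^kv(x)-\nabla^kv(y)|$ over $Q^*\times Q^*$, and H\"older's inequality in $y$ gives the claim.

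The functions $E_l:=\sum_{Q\in\mathcal D_l}e_Q1_Q$ are supported in a fixed ball. By (\ref{eq}) and the bounded overlap of the $Q^*$ with $Q\in\mathcal D_l$,
\begin{equation}\label{El}
\|E_l\|_q\ls\mathsf a,\qquad\|E_l\|_p\ls2^{-ls}\mathsf b .
\end{equation}

Let $(\phi_Q)_{Q\in\mathcal D_l}$ be smooth partitions of unity, obtained from one function by translations and dilations, with $\phi_Q$ supported in $2Q$. Set
\[
S_l:=\sum_{Q\in\mathcal D_l}\phi_QP_{2Q}v,\qquad f_0:=S_0,\qquad f_l:=S_l-S_{l-1}\quad(l\ge1).
\]
If $Q\in\mathcal D_l$, $Q'\in\mathcal D_l\cup\mathcal D_{l-1}$ and $2Q'$ meets $Q$, then $2Q'\subset Q^*$. Let $R:=P_{Q^*}v$, or $R:=0$ if $l=0$. By (\ref{best}) and rescaling, $|\nabla^i(P_{2Q'}v-R)|\ls2^{li}e_Q$ on $Q$. For $l\ge1$, subtracting $R$ from all the polynomials does not change $f_l$. Hence $|\nabla^if_l|\ls2^{li}E_l$ for each fixed $i$.

Likewise, $\|v-S_l\|_\kappa\ls\|E_l\|_\kappa\to0$. Since $\lfloor\sigma\rfloor<s$, (\ref{El}) shows that $\sum f_l$ converges absolutely in $W^{\lfloor\sigma\rfloor,1}$, and its sum must be $v$. So Lemma \ref{atoms} applies to $v$. With $\bar r:=\min\{r,1\}$ and $F:=(\sum_l(2^{l\sigma}E_l)^{\bar r})^{1/\bar r}$, it gives
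\begin{equation}\label{F}
|v|_{\sigma,r}\ls\|F\|_r\le\Big(\sum_l\big(2^{l\sigma}\|E_l\|_r\big)^{\bar r}\Big)^{1/\bar r}.
\end{equation}

Let $t\in[0,1]$ and $\frac1\rho:=\frac tp+\frac{1-t}q$. By (\ref{El}), $\|E_l\|_\rho\ls2^{-lts}\mathsf b^t\mathsf a^{1-t}$. If $d(t)\ge0$, then $\|E_l\|_r\le2^{ld(t)}\|E_l\|_\rho$, because $E_l$ is constant on the cubes of $\mathcal D_l$. If $d(t)<0$, then $\|E_l\|_r\ls\|E_l\|_\rho$, because the support is bounded. Thus
\begin{equation}\label{level}
2^{l\sigma}\|E_l\|_r\ls2^{-l(ts-\sigma-\max\{0,d(t)\})}\,\mathsf b^t\mathsf a^{1-t}.
\end{equation}
Set $\eta:=s-\frac Np+\frac Nq$, which is the slope of $t\mapsto ts-\sigma-d(t)$. There are four cases.

\emph{Case 1:} $\theta s-\sigma>\max\{0,d(\theta)\}$. Use (\ref{F}) and (\ref{level}) with $t=\theta$.

\emph{Case 2:} $\theta s-\sigma=d(\theta)>0$, $\theta<1$ and $\eta\ne0$. For $t=\theta\pm\epsilon$ with $\epsilon$ small, we have $d(t)>0$, so the right side of (\ref{level}) is $\mathsf b^\theta\mathsf a^{1-\theta}(2^{-l\eta}\mathsf b/\mathsf a)^{\pm\epsilon}$. Use (\ref{F}) and (\ref{geom}).

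\emph{Case 3:} $\theta s=\sigma$ and $d(\theta)=0$. Here $0<\sigma<s$.

Suppose first that $p>1$, and let $\mathcal M$ be the Hardy-Littlewood maximal operator. By (\ref{eq}), $E_l\ls\min\{2^{-ls}\mathcal Mg,H\}$, where $H:=(\mathcal M|v|^\kappa)^{1/\kappa}$. Splitting the sum that defines $F$ where the two bounds cross, in the manner of Hedberg, gives $F\ls(\mathcal Mg)^\theta H^{1-\theta}$. H\"older's inequality and the maximal theorem in $L^p$ and $L^{q/\kappa}$ yield (\ref{gni}).

If $p=1$ and $q\ge1$, use (GN).

If $p=1$ and $q<1$, then $q<r<1$, and we use a weak type counting argument in the spirit of \cite{CDDD}. Set $\tau:=\frac s{1-q}$ and, for dyadic cubes with $\ell_Q\le1$,
\[
y_Q:=\ell_Q^{-\tau}e_Q,\qquad\omega_Q:=\ell_Q^{N+\tau q}.
\]
The relation $d(\theta)=0$ amounts to $r-q=\theta r(1-q)$, so that $\tau(r-q)=\sigma r$. From this and (\ref{eq}),
\[
\|F\|_r^r=\sum_Q\omega_Qy_Q^r,\qquad\omega_Qy_Q^q\ls\int_{Q^*}|v|^q,\qquad\omega_Qy_Q\ls\int_{Q^*}g .
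\]
Given $y>0$, run through the cubes with $y_Q>y$ in order of decreasing size; there are finitely many of each size. Select a cube if its $Q^*$ is disjoint from those of the cubes already selected. Call the selected cubes $Q_i$. Every $Q$ with $y_Q>y$ satisfies $Q\subset3Q_i^*$ and $\ell_Q\le\ell_{Q_i}$ for some $i$. Since $\tau q>0$, the $\omega_Q$ of all dyadic cubes with these two properties add up to at most $C\omega_{Q_i}$. The $Q_i^*$ being disjoint,
\[
\sum_{y_Q>y}\omega_Q\ls\sum_i\omega_{Q_i}\ls\min\{y^{-q}\mathsf a^q,y^{-1}\mathsf b\}.
\]
Integration against $ry^{r-1}dy$ gives $\|F\|_r^r\ls\mathsf b^{\frac{r-q}{1-q}}\mathsf a^{\frac{q(1-r)}{1-q}}=\mathsf b^{\theta r}\mathsf a^{(1-\theta)r}$.

\emph{Case 4:} $\theta s-\sigma=d(\theta)>0$, and $\theta=1$ or $\eta=0$. Then $s-\sigma=d(1)=\frac Np-\frac Nr$, so (S) gives (\ref{gni}) with $1$ in place of $\theta$. If $\theta<1$, then $\eta=0$ and therefore $d(\frac\sigma s)=0$. Hence (\ref{gni}) holds with $\frac\sigma s$ in place of $\theta$: by Case 3 if $\sigma>0$, and because $r=q$ if $\sigma=0$. As $\frac\sigma s<\theta<1$, a geometric mean of the two inequalities is (\ref{gni}).
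\end{proof}

\section{The polynomial decomposition}\label{decomp}

If $N=1$, the seminorms do not couple the two half-lines. In that case we argue on each half-line separately in this section and the next, and $\Omega,\Omega'$ are replaced by their components. Thus $\Omega'$ is always connected.

\begin{lemma}\label{poinc}
If $v\in W^{\lfloor s\rfloor,1}_{loc}(\R^N_*)$, then $\inf_{R\in\mathcal P}\|v-R\|_{W^{s,p}(\Omega')}\ls|v|_{s,p;\Omega'}$.
\end{lemma}

\begin{proof}
For $s\in\Z$, this is Poincar\'e's inequality. Otherwise, let $k:=\lfloor s\rfloor$ and cover $\Omega'$ by finitely many relatively open balls of diameter $\frac1{16}$. Any two points of such a ball satisfy $|x-y|<|x|/2$. So, on each ball, the $L^p$ distance from $\nabla^kv$ to its mean is at most $C|v|_{s,p;\Omega'}$. By connectedness, the same holds on $\Omega'$. This also controls the part of the Gagliardo seminorm on $\Omega'$ where $|x-y|\ge|x|/2$. Choose $R$ with $\nabla^kR$ equal to the mean of $\nabla^kv$, and adjust its terms of lower degree by Poincar\'e's inequality.
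\end{proof}

Given $u\in W$, set $P_n:=P_{\Omega'}u_n$ and $w_n:=u_n-P_n$, and define the numbers $z_{n,\nu}$ by
\[
P_n(x)=\sum_{|\nu|<s}2^{n|\nu|}z_{n,\nu}x^\nu .
\]
By (\ref{best}) with $R=0$, $z_{n,\nu}=0$ whenever $u_n$ vanishes on $\Omega'$.

\begin{lemma}\label{split}
Let $u\in W$. For $|\nu|=m<s$,
\begin{equation}\label{zz}
\|(2^{n(\alpha+m)}z_{n,\nu})\|_{\ell^q}\ls A(u),\quad\|(2^{n(\beta+m)}(z_{n+1,\nu}-z_{n,\nu}))\|_{\ell^p}\ls B(u).
\end{equation}
If the parameters are not exceptional and $\theta\in(0,1]$ satisfies (a) and (b) of Theorem \ref{ckn}, then
\begin{equation}\label{red}
T(u)\ls B(u)^\theta A(u)^{1-\theta}+\sum_{\sigma\le|\nu|<s}\|(2^{n(\gamma+|\nu|)}z_{n,\nu})\|_{\ell^r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_n:=\|u_n\|_{L^q(\Omega')}$ and $b_n:=|u_n|_{s,p;\Omega'}$. By (\ref{dyadic}),
\[
\|(2^{n\alpha}a_n)\|_{\ell^q}\ls A(u),\qquad\|(2^{n\beta}b_n)\|_{\ell^p}\ls B(u).
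\]
Apply (\ref{best}), first with $R=0$ and then with $R$ from Lemma \ref{poinc}. Since $\kappa\le\min\{p,q\}$, this gives
\begin{equation}\label{w}
2^{nm}|z_{n,\nu}|\ls a_n,\qquad\|w_n\|_{L^q(\Omega')}\ls a_n,\qquad\|w_n\|_{W^{s,p}(\Omega')}\ls b_n .
\end{equation}
For $x\in\Omega$, we have $P_{n+1}(\frac x2)-P_n(x)=w_n(x)-w_{n+1}(\frac x2)$. The coefficient of $x^\nu$ on the left is $2^{nm}(z_{n+1,\nu}-z_{n,\nu})$, and the $L^p(\Omega)$ norm of the right side is at most $C(b_n+b_{n+1})$. This proves (\ref{zz}).

Fix $\chi\in C_0^\infty(\Omega')$ equal to $1$ on $\{\frac12<|x|<3\}$, and set $y_n:=|w_n|_{\sigma,r;\Omega}\le|\chi w_n|_{\sigma,r}$. Monomials of degree $<\sigma$ do not contribute to the seminorm, so
\[
|u_n|_{\sigma,r;\Omega}\ls y_n+\sum_{\sigma\le|\nu|<s}2^{n|\nu|}|z_{n,\nu}| .
\]
By (\ref{dyadic}), it remains to show that $\|(2^{n\gamma}y_n)\|_{\ell^r}\ls B(u)^\theta A(u)^{1-\theta}$.

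If $\theta=\frac\sigma s$, then $d(\theta)=0$ by (a) and (b). So Lemma \ref{gn} applies to $\chi w_n$, and with (\ref{w}) it gives $y_n\ls b_n^\theta a_n^{1-\theta}$. If $d(\theta)\ge0$, we conclude by part (i) of Lemma \ref{sum}. If $d(\theta)<0$, then (b) implies $\alpha\ne\beta$ and $\frac\sigma s<\theta<1$. Every $t$ close to $\theta$ then satisfies $\frac\sigma s<t<1$ and $d(t)<0$, so that $y_n\ls b_n^ta_n^{1-t}$ by Lemma \ref{gn}. We conclude by part (ii) of Lemma \ref{sum}.
\end{proof}

\section{Generalized CKN inequalities and the embedding theorem}\label{proofs}

By Section \ref{nec}, only sufficiency remains to be proved.

\subsection{Proof of Theorem \ref{ckn}}
Assume that $\theta>0$, that the parameters are not exceptional and that (a), (b) and (c) hold. Let $u\in W$. We assume (d) if $u$ does not vanish near $0$, and (e) if its support is unbounded. This covers all the spaces in the theorem.

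Fix $\nu$ with $\sigma\le m:=|\nu|<s$ and set
\[
z_n:=z_{n,\nu},\qquad(\alpha',\beta',\gamma'):=(\alpha+m,\beta+m,\gamma+m).
\]
By Lemma \ref{split}, it suffices to show that Lemma \ref{disc} applies to $(z_n)$ with the weights $\alpha',\beta',\gamma'$. Since $(2^{n\alpha'}z_n)\in\ell^q$, the sequence $z_n$ tends to $0$ at $+\infty$ if $\alpha'>0$, at $-\infty$ if $\alpha'<0$, and at both ends if $\alpha'=0$ and $q<\infty$.

\emph{Case 1:} $\beta'<0$. If $z_n\to0$ at $-\infty$, part (i) of Lemma \ref{disc} applies, by (b). If not, $u$ does not vanish near $0$, and either $\alpha'>0$ or $(\alpha',q)=(0,\infty)$. In particular $\beta<\alpha$, so $\gamma<\alpha$, and (d) gives $-m\notin I$. By the definition of $I$, this forces $\gamma'>0$ or $(\gamma',r)=(0,\infty)$. As $\beta'<0\le\gamma'$, we have $\theta<1$ and $\alpha'>0$. So part (ii) of Lemma \ref{disc} applies.

\emph{Case 2:} $\beta'>0$. The argument is the same, with $+\infty$ and (e) in place of $-\infty$ and (d), and with the signs reversed.

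\emph{Case 3:} $\beta'=0\ne\gamma'$. Then $\theta<1$ and $\gamma'=(1-\theta)\alpha'$, so part (ii) of Lemma \ref{disc} applies.

\emph{Case 4:} $\beta'=\gamma'=0$. By (c), $d(\theta)\ge N\theta$. If the support of $u$ is bounded, $z_n=0$ for large $n$. If not, (e) shows that $\alpha'\ne0$ or $q<\infty$. In either event $z_n\to0$ at one end at least, and part (iii) of Lemma \ref{disc} applies. \qed

\subsection{Proof of Theorem \ref{main}}
There is nothing to prove in the trivial case. Under (i) or (ii), Theorem \ref{ckn} gives (\ref{mult}) with $\theta=\theta_\gamma$ on the space under consideration, and (\ref{mult}) implies (\ref{emb}).

Assume (iii) and let $\theta$ be as in that condition. If $\theta=0$, we are in the trivial case. If $\theta>0$, then (a) and (b) hold, so (\ref{red}) is available for every $u\in W$. Consider a term of its sum, with $|\nu|=m$. If $\alpha+m\ne0$, then (\ref{zz}) shows that $z_{n,\nu}\to0$ as $n\to\operatorname{sgn}(\alpha+m)\infty$. By part (i) of Lemma \ref{disc}, the term is at most $CB(u)^\theta A(u)^{1-\theta}$. If $\alpha+m=0$, then $\alpha\in\Sigma$ and so $r\ge q$. The term is then $\|(z_{n,\nu})\|_{\ell^r}\le\|(z_{n,\nu})\|_{\ell^q}\ls A(u)$. Thus (\ref{emb}) holds on $W$. \qed

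\section{Examples}\label{examples}

\subsection{First order}
Let $s=1$ and $\sigma=0$. Then $\Sigma=\{0\}$, and $\theta\in\Theta$ means $\theta(\frac1p-\frac1N-\frac1q)\le\frac1r-\frac1q$. The only exceptional case is $p=N>1$, $r=\infty$. For finite $r$, the existence of $\theta$ in (iii) amounts to $\min\{p,q\}\le r\le\max\{p^*,q\}$, where $p^*=\frac{Np}{N-p}$ if $p<N$ and $p^*=\infty$ otherwise.

For finite exponents, Theorem \ref{main} therefore reduces to \cite[Theorem 1.1]{R}. Our part (i) corresponds to parts (i) and (ii) there, our part (ii) to part (iv), our part (iii) to parts (v) and (vi), and the trivial case to part (iii). In particular, Rabier's theorem is true as stated for all $0<q,r<\infty$ in every dimension.

\subsection{A nonradial obstruction}\label{second}
Let $s=2$, $\sigma=0$ and $p=q=r=2$. Then $d\equiv0$, $\Theta=[0,1]$ and $\Sigma=\{0,-1\}$. Take $N=3$ and $a=b=-4$, so that $\alpha=-\frac12$ and $\beta=-\frac52$. The inequality
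\[
\int_{\R^3}|x|^c|u|^2\le C\int_{\R^3}|x|^{-4}\big(|u|^2+|\nabla^2u|^2\big)
\]
holds on $C_0^\infty(\R^3_*)$ if and only if $-8\le c\le-4$, but it holds on $W$ if and only if $-5<c\le-4$. Here $\alpha$ and $\beta$ are on the same side of the first order critical value $0$. The loss is caused by a function equal to $x_1$ near the origin.

\subsection{Multiplicative inequalities at a critical weight}
Let $\alpha=\beta=\gamma\in\Sigma$ and $\theta>0$. For nonexceptional parameters, (\ref{mult}) holds on $W$ if and only if $q<\infty$ and
\[
N\theta\le d(\theta)\le\theta s-\sigma .
\]
This requires $s-\sigma\ge N$, which explains the failure at first order for $N\ge2$ found in \cite[Section 10]{R} (see also \cite[Proposition 1]{SSS}). At higher orders such inequalities exist. For instance, $N=s=p=q=2$, $\sigma=0$, $r=\infty$ and $\theta=\frac12$ give
\[
\|u\|_\infty^2\le C\,\big\||x|^{-1}u\big\|_2\,\big\||x|\nabla^2u\big\|_2
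\]
for every $u\in W^{2,1}_{loc}(\R^2_*)$ for which both factors on the right are finite.

\subsection{Nonlocal seminorms}\label{nonlocal}
Let $t=j+\varepsilon$ with $0<\varepsilon<1$, let $1\le\rho<\infty$ and let $b_1+b_2=(\lambda+t)\rho-N$. The expression
\[
J(u):=\iint_{\R^N\times\R^N}|x|^{b_1}|y|^{b_2}\frac{|\nabla^ju(x)-\nabla^ju(y)|^\rho}{|x-y|^{N+\varepsilon\rho}}\,dx\,dy,
\]
used in \cite{NS} when $j=0$, always dominates $[u]^\rho_{t,\rho,\lambda}$ up to a constant. So our sufficient conditions remain sufficient when $B$ is replaced by the corresponding $J^{1/p}$. If $N\ge2$ and $-N<b_1,b_2<\varepsilon\rho$, which is the range where $J$ is finite on $C_0^\infty(\R^N_*)$, the two expressions are equivalent. Theorems \ref{main} and \ref{ckn} then apply to $J^{1/\rho}$ without change.

To see the equivalence, set $o_l:=2^{-lj}|u_l|_{t,\rho;\Omega'}$. By Lemma \ref{poinc} with the order $\varepsilon$, the function $(\nabla^ju)(2^l\cdot)$ is within $Co_l$ of a constant in $L^\rho(\Omega')$. Consecutive constants differ by at most $C(o_l+o_{l+1})$. Hence, for $n\le n'$, the pairs $x\in2^n\Omega$, $y\in2^{n'}\Omega$ with $|x-y|\ge|x|/2$ contribute to $J(u)$ at most
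\[
C\,2^{n(b_1+N)}2^{n'(b_2-\varepsilon\rho)}(n'-n+1)^{\rho-1}\sum_{l=n}^{n'}o_l^\rho .
\]
Since $b_1+N>0>b_2-\varepsilon\rho$, summation over $n\le l\le n'$ gives at most $C\sum_l2^{l(\lambda+j)\rho}o_l^\rho$, which is comparable to $[u]^\rho_{t,\rho,\lambda}$ by (\ref{dyadic}). The pairs with $n>n'$ are treated in the same way, with $b_1$ and $b_2$ exchanged.

\end{document}
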